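\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Ba}{\mathcal{B}_{\aleph_0}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\f}{\infty}

\begin{document}

\title{A classification of the small bases with countable expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_m$ be the set of bases $q\in(1,2)$ in which some number has exactly $m$ expansions with digits $0$ and $1$. Zou and Kong proved that $q_2=\min\B_2\approx1.71064$ does not belong to $\Ba$. We determine $\Ba$ on the whole interval $(1,q_f]$, where $q_f=\min\B_3\approx1.75488$. It consists of the golden ratio, $q_f$, six explicit sequences and six explicit numbers. On the larger interval ending at the Komornik--Loreti constant $q_{KL}$, we prove that all elements of $\Ba$ are non-reciprocal algebraic units and that membership in $\Ba$ is decidable. This yields infinitely many explicit bases in $\B_2\setminus\Ba$ below $q_{KL}$.
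\end{abstract}
\maketitle

\section{Introduction}

Let $q\in(1,2)$ and $I_q:=[0,1/(q-1)]$. A \emph{$q$-expansion} of $x\in I_q$ is a sequence $(d_i)$ of zeros and ones such that
$$x=((d_i))_q:=\sum_{i=1}^\f\frac{d_i}{q^i}.$$
Their study goes back to R\'enyi \cite{R} and Parry \cite{P}. Below the golden ratio $q_G=(1+\sqrt5)/2$ every interior point of $I_q$ has a continuum of expansions \cite{EJK}, and in any base almost every point does \cite{S03}. The points with a unique expansion form a countable set as long as $q$ is smaller than the Komornik--Loreti constant $q_{KL}\approx1.78723$ (see \cite{GS}).

For $m\in\{1,2,\dots\}\cup\{\aleph_0\}$, let $\B_m$ be the set of bases in which some point has exactly $m$ expansions. Put
$$P(x):=x^4-2x^2-x-1,\qquad D(x):=1+x^2+x^3-x^4,$$
and let $q_2\approx1.71064$ and $q_f\approx1.75488$ be the positive zeros of $P$ and $D$. The following is known about small bases. For the structure of $\B_2$ beyond $q_f$ see \cite{KK}.

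\begin{theorem}\label{t:known}\mbox{}
\begin{enumerate}
\item The two smallest elements of $\B_2$ are $q_2$ and $q_f$ \cite{S09}. Moreover, $\min\B_k=q_f$ for every integer $k\ge3$, and $q_f\in\Ba$ \cite{BS}.
\item The four smallest elements of $\Ba$ are $q_G$ \cite{EHJ} and algebraic numbers approximately equal to $1.64541$ \cite{B}, $1.65462$ and $1.68042$ \cite{ZWLB}.
\item $q_2\notin\Ba$ \cite{ZK}.
\end{enumerate}
\end{theorem}

Part (3), due to Zou and Kong, decides a single base. Baker and Sidorov \cite{BS} asked for the structure of the entire set $\Ba\cap(q_G,q_f)$. Our main result decides every base up to $q_f$.

\begin{theorem}\label{t:main}
The set $\Ba\cap(1,q_f]$ consists of $q_G$, $q_f$, and the roots in $(q_G,q_f)$ of the following equations:
\begin{align*}
&\mathrm{(A1)}&&(-x)^nP(x)+1=0,&&n\ge2,\\
&\mathrm{(A2)}&&(-x)^nP(x)+x^4-x^2-x-1=0,&&n\ge4,\\
&\mathrm{(A3)}&&x^nD(x)=x^2+1,&&n\ge3,\\
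&\mathrm{(A4)}&&x^{2n}D(x)=x-1,&&n\ge2,\\
&\mathrm{(A5)}&&x^{2n}(x+1)D(x)=1,&&n\ge1,\\
&\mathrm{(A6)}&&x^{2n}(x+1)D(x)=x^5-x^3-x^2-x-1,&&n\ge2,\\[4pt]
&\mathrm{(B1)}&&x^6-2x^4-x^3-1=0,&&x\approx1.65462,\\
&\mathrm{(B2)}&&x^6-2x^4-2x^3+x+1=0,&&x\approx1.68929,\\
&\mathrm{(B3)}&&x^5-x^4-x^3-1=0,&&x\approx1.70490,\\
&\mathrm{(B4)}&&x^9-2x^7-x^6-x^5-x^2-x-1=0,&&x\approx1.73931,\\
&\mathrm{(B5)}&&x^8-2x^6-2x^5+x+1=0,&&x\approx1.74601,\\
&\mathrm{(B6)}&&x^8-2x^6-2x^5+x^3-x-1=0,&&x\approx1.74746.
\end{align*}
Each of these equations has exactly one root in $(q_G,q_f)$.
\end{theorem}

Parts of this list have appeared before. The sequence (A2) with $n$ odd is due to Sidorov \cite{S09}, and (A3) to Baker \cite{B}. The roots of (B1)--(B3) and the first terms of (A1) and (A2) occur in the tables of \cite{ZWLB}. The main point of the theorem is that the list is complete.

The expansions of a point form a compact set, so they are either at most countable or a continuum. Hence Theorems \ref{t:known} and \ref{t:main} give the following.

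\begin{corollary}
Let $q\in(q_G,q_f)$. The numbers of expansions that occur in base $q$ are $1,2,2^{\aleph_0}$ if $q=q_2$; they are $1,\aleph_0,2^{\aleph_0}$ if $q$ is listed in Theorem \ref{t:main}; and they are $1,2^{\aleph_0}$ otherwise.
\end{corollary}

Our second result covers all bases below $q_{KL}$. Sidorov \cite{S09} showed that the elements of $\Ba$ in this range are algebraic. A finite test for an individual base in $(q_G,q_f)\setminus\{q_2\}$ was given in \cite{B,ZWLB}.

\begin{theorem}\label{t:unit}\mbox{}
\begin{enumerate}
\item Every $q\in\Ba\cap(q_G,q_{KL})$ is an algebraic unit, and $1/q$ is not a conjugate of $q$. In particular, no conjugate of $q$ has modulus one.
\item There is an algorithm which decides, for any given algebraic number $q\in(q_G,q_{KL})$, whether $q\in\Ba$.
\end{enumerate}
\end{theorem}

It follows that the behaviour found by Zou and Kong at $q_2$ recurs infinitely often below $q_{KL}$.

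\begin{corollary}\label{c:inf}
For every $m\ge2$ the polynomial $x^{2m}(x^2+1)(x^3-2x-2)+2$ has a root in $(q_f,q_{KL})$. These roots are pairwise distinct and belong to $\B_2\setminus\Ba$.
\end{corollary}

We do not obtain an explicit list between $q_f$ and $q_{KL}$, and we leave open whether $q_{KL}$ itself belongs to $\Ba$.

Section \ref{s:conj} studies branching points through their Galois conjugates. It contains the proofs of Theorem \ref{t:unit} and Corollary \ref{c:inf}, and a short new proof that $q_2\notin\Ba$. In Section \ref{s:graph} we attach a directed graph to every other base in $(q_G,q_f)$ and find when it has a loop. In Section \ref{s:proof} we show that longer cycles give no further bases.

\section{Branching points and their conjugates}\label{s:conj}

Write $\Sigma(x)$ for the set of $q$-expansions of $x$. For $d\in\{0,1\}$ let $T_dx:=qx-d$, and for a word $\om=d_1\cdots d_n$ let $T_\om:=T_{d_n}\circ\dots\circ T_{d_1}$. Then $\om$ begins an expansion of $x$ if and only if $T_\om x\in I_q$. The set of all such points $T_\om x$, including $x$, is denoted by $O(x)$. Both $T_0x$ and $T_1x$ lie in $I_q$ exactly when $x$ is in the switch region
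$$S_q:=\Big[\frac1q,\frac1{q(q-1)}\Big].$$
A bar over a word or a sequence exchanges zeros and ones. On points this corresponds to the reflection $\overline x:=1/(q-1)-x$.

Let $\tau_1:=01$ and $\tau_{n+1}:=\tau_n\overline{\tau_n}$. We use the following description of unique expansions from \cite{GS} (see also \cite{ACS}).

\begin{lemma}\label{l:GS}
Let $q_G<q<q_{KL}$. Every unique $q$-expansion is eventually periodic. The purely periodic ones are $0^\f$, $1^\f$ and the shifts of $\tau_1^\f,\dots,\tau_N^\f$, for some $N=N(q)$. If $q\le q_f$, the unique expansions are $0^\f$, $0^k(01)^\f$ with $k\ge0$, and their reflections.
\end{lemma}

Throughout this section $q_G<q<q_{KL}$, and $\Pi_q$ is the finite set of points having a purely periodic unique expansion. The reversal of $\tau_n$ is $\tau_n$ or $\overline{\tau_n}$, and $\overline{\tau_n}$ is a rotation of $\tau_n$. So reversing the period maps $\Pi_q$ to itself.

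\begin{lemma}\label{l:entry}
Suppose that $|\Sigma(x)|=\aleph_0$.
\begin{enumerate}
\item For every $y\in O(x)$ the set $O(y)$ meets $\Pi_q$. Infinitely many expansions of $x$ are eventually periodic.
\item There exist $y\in I_q$, $z\in\Pi_q$ and a digit $d$ such that $T_dy=T_{1-d}z\in\Pi_q$, and $y=T_\om x$ for infinitely many words $\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in O(x)$ the space $\Sigma(y)$ is compact and at most countable, so its isolated points are dense. In particular $\Sigma(x)$ has infinitely many isolated points. An isolated expansion ends with a unique expansion, so (1) follows from Lemma \ref{l:GS}.

For an isolated expansion of $x$, let $\om d$ be its shortest prefix with $T_{\om d}x\in\Pi_q$. This prefix determines the expansion, so infinitely many words $\om$ arise. Put $y=T_\om x\notin\Pi_q$, and let $z\in\Pi_q$ precede $T_dy$ on its periodic orbit. Since $y\ne z$, we have $T_dy=T_{1-d}z$. Only finitely many triples $(y,z,d)$ are possible, and (2) follows.
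\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unit}(1)]
Take $x,y,z,d$ as in Lemma \ref{l:entry}; note that $x\in\mathbb Q(q)$. Let $(d_i)\ne(d_i')$ be eventually periodic expansions of $x$ with a common eventual period $p$. Then $(1-t^p)\sum(d_i-d_i')t^i$ is an integer polynomial which vanishes at $1/q$ and has lowest nonzero coefficient $\pm1$. So $q$ is an algebraic integer.

Suppose that a prime ideal $\mathfrak p$ of $\mathbb Q(q)$ divides $q$. Since $T_\om x\in q^{|\om|}x+\mathbb Z[q]$ and $\om$ can be arbitrarily long, $y$ is $\mathfrak p$-integral. So is $z$, because $(q^n-1)z\in\mathbb Z[q]$ for some $n\ge1$. But $y-z=\pm1/q$ is not $\mathfrak p$-integral. This contradiction shows that $q$ is a unit.

Suppose next that $\mathbb Q(q)$ has an automorphism $\sigma$ with $\sigma(q)=1/q$. For $u\in\mathbb Q(q)$ put $u^*:=-\sigma(u)/q$. Direct computation gives
$$(T_eu)^*=\frac{u^*+e}{q}\quad(e=0,1),\qquad ((e_1\cdots e_n)^\f)_q^*=((e_n\cdots e_1)^\f)_q.$$
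By the first identity, the distance from $(T_\om x)^*$ to $I_q$ is at most $q^{-|\om|}$ times the distance from $x^*$ to $I_q$. Hence $y^*\in I_q$. By the second identity, $*$ preserves $\Pi_q$. Now let $u:=T_dy=T_{1-d}z$. Then $T_d(u^*)=y^*$ and $T_{1-d}(u^*)=z^*$ both lie in $I_q$. This is impossible, since $u^*\in\Pi_q$ has a unique expansion.

Finally, if a conjugate $\theta$ had modulus one, then $1/\theta$ would also be a conjugate. The minimal polynomial would then be reciprocal and would vanish at $1/q$.
\end{proof}

Call a finite set $Y\subset I_q$ \emph{thin} if $O(y)\subset Y$ for all $y\in Y$, and distinct simple cycles are disjoint in the graph on $Y$ with edges $y\to T_dy$. Let $q$ be a unit with no conjugate of modulus one. Put $L:=(q^{2^N}-1)^{-1}\mathbb Z[q]$, with $N$ as in Lemma \ref{l:GS}, and
$$\Lambda_q:=\Big\{y\in L\cap I_q:\ |\sigma(y)|\le\frac1{\big|1-|\sigma(q)|\big|}\text{ for all embeddings }\sigma:\mathbb Q(q)\to\mathbb C\Big\}.$$
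This is a bounded subset of a lattice, and hence finite. The lattice argument below is classical for Pisot bases \cite{Sch}. Conjugates of modulus greater than one were applied to countable expansions in \cite{ZWLB}.

\begin{proposition}\label{p:thin}
For such $q$, we have $q\in\Ba$ if and only if some thin set $Y\subset\Lambda_q$ has a cycle meeting $S_q$.
\end{proposition}

\begin{proof}
The expansions of a point of a thin set correspond to the infinite paths starting there. These are at most countable, since the cycles are disjoint. A point of $S_q$ lying on a cycle has infinitely many of them. This proves sufficiency.

Conversely, let $|\Sigma(x)|=\aleph_0$. The set $L$ contains $\Pi_q$ and is invariant under $T_0^{-1}$ and $T_1^{-1}$. So $O(x)\subset L$ by Lemma \ref{l:entry}(1). By the same lemma every $y\in O(x)$ has an eventually periodic expansion. Conjugating this expansion gives $|\sigma(y)|\le1/(|\sigma(q)|-1)$ whenever $|\sigma(q)|>1$. If $|\sigma(q)|<1$, then
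\begin{equation}\label{e:contr}
|\sigma(T_\om x)|\le|\sigma(q)|^{|\om|}|\sigma(x)|+\frac1{1-|\sigma(q)|}.
\end{equation}
Thus $O(x)$ is finite. It is thin, because two different cycles through one point would produce a continuum of expansions.

As $\Sigma(x)$ is infinite, some cycle contains a point $y\in S_q$. Then $T_\om y=y$ for arbitrarily long $\om$. So \eqref{e:contr}, applied to $y$, gives $|\sigma(y)|\le1/(1-|\sigma(q)|)$ whenever $|\sigma(q)|<1$. This bound is preserved by $T_0$ and $T_1$, and we may take $Y=O(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unit}(2)]
The necessary conditions in part (1) can be read off the minimal polynomial. If they hold, compute $N$ by testing, for $n=1,2,\dots$, whether the periodic orbit of $(\tau_n^\f)_q$ avoids $S_q$. Then list $\Lambda_q$ and test its finitely many subsets as in Proposition \ref{p:thin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:inf}]
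At $q_f$ we have $x^3-2x-2=-x^{-4}$, so the polynomial is negative there. It equals $2$ at the real zero $1.769\ldots$ of $x^3-2x-2$. Hence it has a root $q\in(q_f,q_{KL})$, and clearly $q$ determines $m$.

Let $\mathbf u:=00(01)^m(0110)^\f$. Since $q>q_f$, the region $S_q$ lies in the open interval with endpoints $((0110)^\f)_q$ and $((1001)^\f)_q$. No shift of $\mathbf u$ has its value in that interval. So $\mathbf u$ and $\overline{\mathbf u}$ are unique expansions. We have
$$(q^2-1)(\mathbf u)_q=\frac1{q^2}\Big(1+\frac{q-1}{q^{2m}(q^2+1)}\Big),$$
and therefore the equation for $q$ is equivalent to $(1\mathbf u)_q=(0\overline{\mathbf u})_q$. This point has exactly two expansions, so $q\in\B_2$.

Modulo $2$ our polynomial is $x^{2m+3}(x+1)^2$. If $q$ were a unit, its minimal polynomial would be prime to $x$ modulo $2$, and so would have degree at most two. The only such unit in $(1,2)$ is $q_G$. Hence $q\notin\Ba$ by Theorem \ref{t:unit}.
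\end{proof}

The base $q_2$ is a non-reciprocal unit, but Lemma \ref{l:entry} still excludes it.

\begin{proposition}[Zou and Kong]\label{p:q2}
$q_2\notin\Ba$.
\end{proposition}

\begin{proof}
Let $q=q_2$ and suppose that $|\Sigma(x)|=\aleph_0$. Here $N=1$. After reflecting $x$ if necessary, the point $y$ of Lemma \ref{l:entry}(2) satisfies $qy=1$ or $qy=1/(q^2-1)$. The polynomial $P$ is irreducible modulo $2$, and it has the root $\theta\approx-0.18278+0.63340i$. Conjugating $y=T_\om x$ and letting $|\om|\to\f$, we find digits $e_i\in\{0,1\}$ with
$$\sum_{i\ge1}e_i\theta^i\in\Big\{-1,\frac1{1-\theta^2}\Big\}.$$
To three decimals, the real parts of $\theta,\theta^2,\theta^3,\theta^4$ are $-0.183$, $-0.368$, $0.214$ and $0.082$, and $\sum_{i\ge5}|\theta|^i<0.366$. So the real part of the sum lies in $(-0.92,0.67)$. Since $\operatorname{Re}\,1/(1-\theta^2)>0.71$, we have a contradiction.
\end{proof}

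\section{A graph of branching points}\label{s:graph}

From now on $q\in(q_G,q_f)\setminus\{q_2\}$. We write $\la:=1/q$, $\la^\f:=0$, and
\begin{gather*}
H:=q^2-q-1,\qquad c:=1-H,\qquad D:=D(q)=1-q^2H,\\
a_l:=H+\la^l,\qquad b_l:=1-\la^l\quad(1\le l\le\f),\qquad f_{j,k}:=c-\la^j-\la^k.
\end{gather*}
Four further quantities occur often:
\begin{align*}
W&:=(q^2-1)H=-q^2f_{1,2},& F&:=f_{1,3}=-(q-1)\la^3P(q),\\
V&:=(q^2-1)D=q^4f_{1,4},& G&:=f_{2,2}=(q-1)\la^2(2+2q-q^3).
\end{align*}
The numbers $H,D,W,V,G$ are positive, and $F>0$ if and only if $q<q_2$. In particular
\begin{equation}\label{e:c}
\max\{\la+\la^4,\,2\la^2\}<c<\la+\la^2<1.
\end{equation}

The next lemma lets us compare $\pm q^mf_{j,k}$ with $a_l$ or $b_l$ on an interval by looking only at its endpoints.

\begin{lemma}\label{l:mono}
Let $0\le j,k\le\f$, $m\ge2$ and $Z\in\{a_l,b_l\}$. The functions $f_{j,k}\pm\la^mZ$ are strictly decreasing in $q$ on $[q_G,q_f]$.
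\end{lemma}

\begin{proof}
We have $i\la^{i+1}<0.48$ for all $i\ge0$, so $f_{j,k}'<1-2q+0.96<-1$. Also $0\le Z\le1$ and $0\le Z'<2.51$. Hence $|(\la^mZ)'|\le\max\{2.51\la^m,m\la^{m+1}\}<1$.
\end{proof}

Let $r\approx1.68042$ be the base with $D=\la$, and $s\approx1.73867$ the base with $W=\la$. Since $W=c-D$ and $V-H=q(1-qW)$, we have
\begin{equation}\label{e:rs}
q>r\iff D<\la\ \Longrightarrow\ W>\la^3,\qquad q>s\iff W>\la\iff V<H.
\end{equation}
We shall use the following endpoint values:
\begin{equation}\label{e:end}
\begin{array}{ll}
q=r:& q^4F=b_1,\\
q=q_2:& F=0,\quad V=q-1,\\
q=s:& V=H,\quad q^5G=q^2H=a_1,\\
q=q_f:& V=0,\quad -q^3F=q^5G=b_1=a_4.
\end{array}
\end{equation}

Define the \emph{position} of a point $x$ to be $E:=(q^3-q)x-q$. The switch region consists of the positions in $[H,1]$, and reflection acts by $E\mapsto1+H-E$. If $0<E<H$, the next two digits of $x$ are forced to be $01$, and they lead to the position $q^2E$. If $H\le E\le1$, then
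$$(q^2-1)T_1x=E-H,\qquad(q^2-1)\overline{T_0x}=1-E.$$
We call $E-H$ and $1-E$ the \emph{children} of $E$; their sum is $c$. By Lemma \ref{l:GS}, a child represents a point with a unique expansion if and only if it equals $\la^k$ for some $1\le k\le\f$. Thus the points of $S_q$ with such a child are those in positions $a_k$ and $b_k$, which are reflections of each other.

The second child of $a_k$ or $b_k$ is $c-\la^k$. By \eqref{e:c} and $F\neq0$, it lies strictly between $\la^{j+1}$ and $\la^j$, with $j$ as in the table below. So its expansions all begin with $0^{j+1}$. After these digits the position is $q^{j+2}f_{j+1,k}\in(0,1+H)$, whose reflection is $-q^{j+2}f_{j,k}$.
\begin{equation}\label{e:pairs}
\begin{array}{l|c|cc}
&j&q^{j+2}f_{j+1,k}&-q^{j+2}f_{j,k}\\\hline
k=1,\ q<q_2&2&q^4F&q^2W\\
k=1,\ q>q_2&3&qV&-q^5F\\
k=2&1&q^3G&qW\\
k=3,\ q>q_2&1&q^3f_{2,3}&-q^3F\\
k=3,\ q<q_2,\text{ or }k\ge4&0&H+D-\la^{k-2}&q^2a_k
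\end{array}
\end{equation}
If the two entries of a row are outside $[H,1]$, the smaller one is multiplied repeatedly by $q^2$ until it enters $[H,q^2H)\subset[H,1]$. In this way we obtain, up to reflection, the position $E_k$ of the next visit to $S_q$.

Let $\Gamma_q$ be the directed graph with vertices $1,2,\dots,\f$ and an arrow $k\to l$ whenever $E_k\in\{a_l,b_l\}$. At most one arrow leaves each vertex. Explicitly, $k\to l$ if and only if an entry $t$ of row $k$ and some $Z\in\{a_l,b_l\}$ satisfy
\begin{equation}\label{e:arrow}
t=Z,\qquad\text{or}\qquad q^{2n}t=Z<q^2H\ \text{ for some }n\ge1.
\end{equation}
Here $a_l<q^2H$ means $W>\la^l$, and $b_l<q^2H$ means $D<\la^l$. Let $w_k$ be the smaller child of $E_k$. Since $2\la^2<c<2\la$,
\begin{equation}\label{e:w}
k\to1\iff w_k=c-\la,\qquad k\to l\iff w_k=\la^l\quad(l\ge2).
\end{equation}

The following is a version of the criterion in \cite{B,ZWLB}. Loops $k\to k$ correspond, up to reflection, to the ladders of Sidorov \cite{S09}.

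\begin{proposition}\label{p:cycle}
$q\in\Ba$ if and only if $\Gamma_q$ has a cycle.
\end{proposition}

\begin{proof}
Let $k$ lie on a cycle and let $x$ have position $a_k$. Exactly one expansion of $x$ visits $S_q$ infinitely often, and exactly one other expansion branches off at each visit. So $|\Sigma(x)|=\aleph_0$.

Conversely, let $q\in\Ba$. By Theorem \ref{t:unit} and Proposition \ref{p:thin} there is a thin set with a cycle meeting $S_q$. Choose such a cycle from which no other such cycle can be reached. Every edge leaving it leads to a point with finitely many expansions. That point has only one expansion, because no point of $S_q$ has two children with unique expansions. So the successive visits of this cycle to $S_q$ give a cycle of $\Gamma_q$.
\end{proof}

We now describe the possible arrows. A vertex $k\ge3$ is called \emph{regular} if $D\ge\la^{k-2}$, and \emph{irregular} otherwise.

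\begin{lemma}\label{l:large}\mbox{}
\begin{enumerate}
\item If $k$ is regular, the children of $E_k$ are $W+\la^{k-2}$ and $D-\la^{k-2}$.
\item If $k\ge4$ is irregular, then $q>q_2$. If $4$ is irregular, then $E_4=q^{2n}V\in[H,q^2H)$ for some $n\ge0$.
\item If $k\ge5$ is irregular, then $\la^{k-4}-V$ is a child of $E_k$. The only possible arrows from such vertices are $k\to k-3$, $5\to3$, $6\to1$ and $7\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $3$ is regular only if $q\le r<q_2$. So the last row of \eqref{e:pairs} applies in all three parts, and (1) follows.

If $k\ge4$ is irregular, then $D<\la^2$, which requires $q>1.714>q_2$. The smaller entry of the row is below $H$, and multiplying it by $q^2$ gives $1+V-\la^{k-4}$. This proves (2).

For $k\ge5$ this number exceeds $1-\la>H$, so it is $E_k$. Its child $\la^{k-4}-V$ lies in $(\la^{k-2},\la^{k-4})$, so the only power of $\la$ it can equal is $\la^{k-3}$. If $k=5$, the other child lies in $(c-\la,c-\la^3)\subset(\la^4,\la)$. If $k\ge6$, the other child exceeds $c-\la^2>\la^2$. It can equal $\la$ only when $\la^{k-4}-V=c-\la\in(\la^4,\la^3)$, which forces $k\in\{6,7\}$.
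\end{proof}

\begin{lemma}\label{l:two}
If $q\le s$, then $E_2=qW$. If $r<q\le s$, then moreover $E_2>\max\{b_1,a_3\}$. If $q>s$, then $E_2=q^5G$, and the vertex $2$ can point only to $2$ or $3$.
\end{lemma}

\begin{proof}
For $q\le s$ we have $H<qW\le1$. At $q=r$ we have $qW>0.43>b_1>a_3$, and Lemma \ref{l:mono} gives the second claim. For $q>s$ we have $q^3G<H$. By \eqref{e:end} and Lemma \ref{l:mono}, $a_4<b_1<q^5G<a_1<b_4$, which gives the last claim.
\end{proof}

Put $K:=[1.7275,\,1.739]$. The root of $W=\la-\la^5$ is $1.7282\ldots$, so
\begin{equation}\label{e:K}
\la-\la^5\le W\le\la\quad\Longrightarrow\quad q\in K.
\end{equation}

\begin{lemma}\label{l:onethree}\mbox{}
\begin{enumerate}
\item If $q>r$, then $w_3=w_1$ or $w_3<\la^4$.
\item If $q\ge1.7275$, then $-q^5F>H$.
\item If $q\in K$, then $E_1=qV$ and $w_3=w_1>\la^3$. In particular the vertices $1$ and $3$ can then point only to $2$.
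\end{enumerate}
\end{lemma}

\begin{proof}
If $r<q<q_2$, then $q^2F=H+D-\la<H$. So the orbit from the vertex $3$ passes through $q^4F$, an entry of the row for $k=1$. If $q>q_2$ and $-q^3F<H$, it likewise passes through $-q^5F$. In both cases $w_3=w_1$. In the remaining case $H\le-q^3F<a_4$ by \eqref{e:end}, so $w_3<\la^4$. This proves (1).

At $q=1.7275$ we have $qV<0.802<b_3$. Hence $qV<b_3<1$ for all larger $q$, and reflection gives (2). At $q=1.739$ we have $qV>0.484>a_3$ and $-q^3F<0.265<H=a_\f$. By Lemma \ref{l:mono}, $a_3<qV<b_3$ and $-q^3F<H$ on $K$. Since $c-\la<\la^3$ on $K$, this proves (3).
\end{proof}

\begin{proposition}\label{p:loops}
Each equation of Theorem \ref{t:main} has exactly one root in $(q_G,q_f)$. These roots differ from $q_2$, and they are exactly the bases for which $\Gamma_q$ has a loop.
\end{proposition}

\begin{proof}
We go through \eqref{e:arrow} with $l=k$. Each resulting equation has at most one root by Lemma \ref{l:mono}. It takes the form stated in the theorem after clearing denominators and cancelling factors $q\pm1$. For the infinite families, the roots are located by the sign changes given by \eqref{e:end}.

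\emph{Regular vertices.} A loop at a regular vertex $k$ means $D=\la^{k-2}+\la^k$, which is (A3) with $n=k$. A root exists since $D(q_G)=1$ and $D(q_f)=0$, and $k$ is regular at this root.

\emph{The vertex $1$, $q<q_2$.} Since $q^2W>H$, the equations are $q^mF\in\{a_1,b_1\}$ with $m\ge4$ even. The equation $q^4F=a_1$ is (B1). For $m\ge6$ the value $a_1$ would require $q>s$. The equation $q^mF=b_1$ is (A1) with $n=m-2$. Its root is $r$ if $m=4$. Otherwise it lies in $(r,q_2)$, where $b_1<q^2H$ as required.

\emph{The vertex $1$, $q>q_2$.} Here $b_1<q^2H$. The equations $-q^mF=b_1$ ($m\ge5$ odd) and $q^mV=b_1$ ($m\ge1$ odd) have roots in $(q_2,q_f)$. They are (A1) with $n$ odd, and (A5). By reflection they include the cases $t=a_1$. The other cases with $Z=a_1$ require $q>s$ and $t<H$, so $t=qV$ by Lemma \ref{l:onethree}(2). The equations $q^mV=a_1$ ($m\ge3$ odd) do have their roots in $(s,q_f)$, and they are (A4).

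\emph{The vertex $2$.} By Lemma \ref{l:two} the equations are $qW=a_2$ and $qW=b_2$ for $q\le s$, and $q^5G=b_2$ and $q^5G=a_2$ for $q>s$. These are (B2), (B3), (B5) and (B6). Their roots lie on the required sides of $s$.

\emph{The irregular vertex $3$.} Now $q>r$, so $a_3<q^2H$. We have $q^2F<H$ if $q<q_2$, and $-q^3F<a_4$ if $q>q_2$. So the equations are $(-q)^nF\in\{a_3,b_3\}$ with $n\ge4$. The value $a_3$ gives (A2), with a root in $(r,q_2)$ for even $n$ and in $(q_2,q_f)$ for odd $n$. The value $b_3$ requires $D<\la^3$, that is, $q>1.7325\ldots$. Then $n=5$ by Lemma \ref{l:onethree}(2). This is (B4), whose root meets the requirement.

\emph{Irregular vertices $k\ge4$.} By Lemma \ref{l:large} we need $k=4$ and $q^mV\in\{a_4,b_4\}$ with $m\ge0$ even. The value $b_4$ gives (A3) again, with $n=m+4$. The value $a_4$ gives (A6). Its root lies in $(q_2,q_f)$, where $a_4<q^2H$, so \eqref{e:arrow} holds there.
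\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

It remains to show that $\Gamma_q$ has a loop whenever it has a cycle. Throughout this section we suppose, for a contradiction, that $\Gamma_q$ has no loop but has a cycle $C$. In particular $q\ne r$. The first lemma recovers the range treated in \cite{B,ZWLB}.

\begin{lemma}\label{l:r}
$q>r$.
\end{lemma}

\begin{proof}
Suppose that $q<r$. Then all vertices $k\ge3$ are regular. Also $q^4F>b_1$ by \eqref{e:end}, so $H<qW<q^2W<a_1$. Thus $E_1=q^2W$ and $E_2=qW$, and $1-E_k>c-\la>\la^3$ for $k=1,2$. Let $m$ be the largest vertex of $C$, and let $k\to m\to l$ in $C$.

If $m=2$, then $2\to1$ gives $qW=b_1$. So $1-E_1=2-q<\la^2$, which contradicts $1\to2$.

Let $m\ge3$ and $k\le2$. Then $\la^m=E_k-H\ge(q^3-q-1)H>qH$. It follows that $\la^{m-2}<W+\la^{m-2}<\la^{m-3}$, so the arrow $m\to l$ means $D=\la^{m-2}+\la^l$. Therefore
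$$1=D+q^2H<\la^l+\la^{m-2}+\la^{m-1}<\la^l+\la^{m-3}.$$
This forces $m=3$ or $(m,l)=(4,1)$. In both cases $D\ge\la+\la^2=1-\la^2H>D$, a contradiction.

Finally let $3\le k<m$. Then $D=\la^{k-2}+\la^m$. Since $D>\la>\la^2+\la^3$, we get $k=3$ and $4\le m<\f$. The child $D-\la^{m-2}=\la-\la^{m-2}+\la^m$ of $E_m$ lies in $(\la^2,\la)$. So the other child lies in $(c-\la,c-\la^2)\subset(\la^3,\la)$. Hence $l=2$ and
$$\la^2=W+\la^{m-2}=W+q^2(D-\la)=1-q^2W.$$
This gives $H=\la^4$ and $E_2=\la-\la^3\in(a_3,b_1)$. Then $\la^3<w_2<c-\la<\la^2$, and no arrow leaves the vertex $2$. This is again a contradiction.
\end{proof}

For $q>r$ we reduce the problem to the fifteen equations of Table \ref{tab}. Each has a single root, by Lemma \ref{l:mono}. By \eqref{e:w}, an arrow leaves the vertex $l$ only if $\log_\la w_l$ is an integer, is infinite, or equals $\log_\la(c-\la)$. The table shows that this fails for the head $l$ of every listed arrow. So \emph{no arrow of Table \ref{tab} lies on $C$}. The bases in the table are accurate to $2\cdot10^{-6}$, and the logarithms to $0.02$.

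\begin{table}[ht]
\caption{Arrows $k\to l$ for which no arrow leaves $l$}\label{tab}
\centering\small
$\begin{array}{|r|l|l|c|c|c|c|}\hline
&k\to l&\text{equation}&q&E_l&\log_\la w_l&\log_\la(c-\la)\\\hline
1&2\to1&qW=a_1&1.722084&qV&5.20&3.20\\
2&2\to3,\ 6\to1&W=\la-\la^4&1.720045&qV&8.82&3.16\\
3&2\to3&q^5G=b_3&1.740635&qV&3.44&3.60\\
4&2\to3&q^5G=a_3&1.752236&-q^3F&4.42&3.92\\
5&1\to2,\ 3\to2&qV=b_2&1.732514&qW&4.92&3.41\\
6&1\to2,\ 3\to2&qV=a_2&1.734691&qW&5.69&3.46\\\hline
7&4\to3&D=\la^2+\la^3&1.685137&q^4F&3.16&2.64\\
8&5\to3&D=2\la^3&1.706314&q^8F&2.07&2.93\\
9&6\to3&D=\la^3+\la^4&1.717830&-q^7F&2.11&3.12\\
&5\to4&&&V&1.81&3.12\\
10&6\to4&D=2\la^4&1.728694&V&3.08&3.33\\
11&7\to4&D=\la^4+\la^5&1.734691&V&4.69&3.46\\\hline
12&5\to3,\ 7\to1&V=-F&1.750914&-q^3F&4.68&3.88\\
13&6\to1&V=\la+\la^2-c&1.743700&qV&5.37&3.67\\
14&6\to3&V=\la^2-\la^3&1.747098&-q^3F&5.67&3.77\\
15&7\to4&V=\la^3-\la^4&1.750485&q^4V&2.48&3.86\\\hline
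\end{array}$
\end{table}

\begin{lemma}\label{l:no2}
$2\notin C$.
\end{lemma}

\begin{proof}
Suppose that $2\to l$ in $C$. By Lemma \ref{l:two} and rows 1--4 of Table \ref{tab}, we have $qW=b_l$ with $4\le l\le\f$. Then $q\in K$ by \eqref{e:K}, and $V=H+\la^{l-1}$.

Consider the predecessor of $2$ in $C$. On $K$ we have $D<\la^2<W$ and $\la-H<\la^2$. So no regular vertex points to $2$. The vertex $4$ is irregular and $E_4=V$, so it points to $l-1\ne2$. If $5$ is irregular, then $w_5\le\la-V\le\la-H<\la^2$. Irregular vertices $k\ge6$ do not point to $2$, by Lemma \ref{l:large}. Hence the predecessor is $1$ or $3$. By Lemma \ref{l:onethree}(3) this gives $qV\in\{a_2,b_2\}$, which is excluded by rows 5 and 6.
\end{proof}

In particular, by Lemma \ref{l:onethree}(3),
\begin{equation}\label{e:notK}
q\in K\quad\Longrightarrow\quad1,3\notin C.
\end{equation}

\begin{lemma}\label{l:down}
If $k\to l$ is an arrow of $C$ with $k\ge4$ and $l\le4$, then $k=4$ and this vertex is irregular.
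\end{lemma}

\begin{proof}
We know that $l\in\{1,3,4\}$. If $k\ge5$ is irregular, Lemma \ref{l:large}(3) leaves only the arrows in rows 12--15. So suppose that $k$ is regular, and put $j:=k-2$, so that $2\le j\le\f$. Since $W>\la^3$ and $D<\la$, there are three cases.

\emph{Case 1: $l=1$ and $W=\la-\la^j$.} The value $j=2$ gives $qW=b_1$, contrary to Lemma \ref{l:two}. The value $j=3$ gives a loop at $2$, and $j=4$ is row 2. The values $j\ge5$ are excluded by \eqref{e:K} and \eqref{e:notK}.

\emph{Case 2: $l=3$ and $D=\la^3+\la^j$.} The values $j=2,3,4$ are rows 7--9, and $j=5$ gives a loop at $5$. For $j\ge6$ the base lies between the roots $1.7277\ldots$ and $1.7325\ldots$ corresponding to $j=6$ and $j=\f$. This contradicts \eqref{e:notK}.

\emph{Case 3: $l=4$ and $D=\la^4+\la^j$.} The values $j=2$ and $j=6$ give loops at $4$ and $6$, and $j=3,4,5$ are rows 9--11. For $j\ge7$ we have $D<\la^3$ and
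$$b_2\le q^2V=b_2+\la^{j-4}-\la^{j-2}<b_3<q^2H.$$
So $E_4=q^2V$ and $c-\la<\la^3<w_4\le\la^2$. The vertex $4$ can then point only to $2$, contrary to Lemma \ref{l:no2}.
\end{proof}

\begin{lemma}\label{l:small}
$C\subset\{1,3,4\}$.
\end{lemma}

\begin{proof}
Otherwise all vertices of $C$ are at least $5$, by Lemmas \ref{l:no2} and \ref{l:down}. An irregular vertex of $C$ would point to a smaller vertex, which is again irregular. This cannot happen on a cycle, so all vertices of $C$ are regular. As $W>\la^3$, every arrow $k\to l$ of $C$ satisfies $\la^l=D-q^2\la^k$. The only periodic point of the map $t\mapsto D-q^2t$ is its fixed point. So $C$ is a loop, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first exclude $C\subset\{1,3,4\}$. If $3\in C$, then $w_3\in\{c-\la,\la^4\}$. So $w_3=w_1$ by Lemma \ref{l:onethree}(1). The vertices $1$ and $3$ then have the same successor, and hence $1\notin C$. Thus $C$ is $\{1,4\}$ or $\{3,4\}$. By Lemma \ref{l:down} the vertex $4$ is irregular, so $q>q_2$ and $c-\la<\la^3$. In both cases
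\begin{equation}\label{e:last}
w_1=\la^4\qquad\text{and}\qquad w_4\le\la^3.
\end{equation}

Suppose that $q\le s$. Then $E_4=V$. From $qV<1+H$ we get $V<q-1<b_3$. So \eqref{e:last} gives $0\le V-H=q(1-qW)\le\la^3$, and $q\in K$ by \eqref{e:K}. But then $w_1>\la^3$, contrary to \eqref{e:last}.

Suppose that $q>s$, so that $V<H$. Then $E_4=q^{2n}V$ and $E_1=q^{2n'+1}V$ for some $n,n'\ge0$, and both lie in $[H,q^2H)$. Hence $E_4=q^{\pm1}E_1$, where $E_1\in\{a_4,b_4\}$. In this range $\la a_4<H$ and $qb_4>1$, so $E_4\in\{qa_4,\la b_4\}$. However,
$$a_3<qa_4<qb_1=q-1<b_3,\qquad a_3<a_3+(\la^2-\la^5)D=\la b_4<b_3.$$
Thus $w_4>\la^3$, again contrary to \eqref{e:last}.

We have shown that $\Gamma_q$ has a cycle if and only if it has a loop. Propositions \ref{p:cycle} and \ref{p:loops} now prove the theorem on $(q_G,q_f)\setminus\{q_2\}$. The base $q_2$ is covered by Proposition \ref{p:q2}. Finally, $\min\Ba=q_G$ and $q_f\in\Ba$ by Theorem \ref{t:known}.
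\end{proof}

\end{document}
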